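\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Sharp Thresholds for Dynamic Majority-Quorum Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner watches votes arrive at random from a finite electorate and must name the majority preference by a deadline, paying for each period of delay. Bhatt, Gehrlein and Valkanova showed that the optimal rule is a threshold on the vote lead. They bracketed this threshold for a fixed horizon, interior turnout, and stakes at most exponential in the cube root of the population. We find its sharp asymptotics. The reward-to-cost ratio above which waiting is optimal is asymptotic to $1/(\G L)$, where $\G$ is an explicit sum over future ties and $L$ is Lorden's constant for an explicit pair of Poisson laws. For smoothly varying arrival rates, the relative error is controlled by the strength of the evidence alone, uniformly in population, horizon, turnout and volume of arrivals. Where the evidence is weak, a second formula is correct up to a constant factor. A companion result covers arbitrary arrival rates at a fixed horizon. We deduce a closed-form boundary with vanishing error, and the orders of stakes and horizon at which the earlier approximation breaks down. We also show that the optimal rule is monotone in each vote count under general priors, and that its continuation region need not be a lens.
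\end{abstract}

\section{Introduction}

An organization that can close a vote early must decide how large a lead is large enough. Closing too soon risks enacting a proposal that most members oppose, and closing too late postpones a decision that was no longer in doubt. The right cutoff depends on how many members have voted, how many more are expected, and how often the tally will be reviewed before the deadline.

\citet{BGV}, henceforth BGV, model this choice as an optimal stopping problem with $N$ voters, $T$ dates and a reward-to-cost ratio $\rho$. Their Theorem~1 shows that the planner stops once the lead reaches a threshold that depends on turnout and date. Their Theorem~2 approximates it. The proof shows that a squared signal-to-noise ratio $\beta^2$ equals $2\log\rho-2\log\log\rho+O(1)$ on the boundary. This requires $T$ to be fixed, $\log\rho\le\varepsilon N^{1/3}$, and each of three groups to contain at least $\varepsilon N$ voters: those who have voted, those expected to vote, and those expected to abstain.

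The $O(1)$ term reflects a real gap. BGV compare the value of all future votes with the cost of one more period and with the cost of all remaining periods. At date $t$ these benchmarks differ by a factor $T-t$, and the argument does not say where between them the optimum lies. In their numerical illustration, with $N=497$, $T=28$ and $\rho=10^5$, the factor is as large as $27$, and $\log\rho$ exceeds $N^{1/3}$.

Our main result, Theorem~\ref{thm:main}, closes this gap. Let $\G$ be the gain in accuracy from waiting until the deadline. We show that waiting is optimal when $\rho\G L$ exceeds $1+o(1)$, and only then, for an explicit factor $L$. If the arrival rate varies smoothly, the error is $O(B^{-1/4})$, where $B$ is the smaller of $\beta^2$ and the lead. No relation among $N$, $T$, $\rho$ and turnout is assumed. At states with bounded $B$ we determine the critical stakes up to a constant factor, so every state is covered. For arbitrary arrival rates and a fixed horizon, which is the setting of BGV, we obtain the sharp factor as the value of a test between two simple hypotheses.

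The idea is that waiting improves the decision only on paths that return to a tie. On such paths, the next votes look like a Poisson stream tilted against the leader. Locally, therefore, the planner is testing whether a reversal is under way. She wants to keep waiting if it is and to leave quickly if it is not. The best trade-off in such a test was found by \citet{Lorden}, and it is the factor $L$. Most of our work lies in making this reduction uniform, since $L$ can be arbitrarily small when the tally is reviewed often.

At interior turnout, the theorem gives the boundary in closed form up to $o(1)$. It shows that the correction $-2\log\log\rho$ belongs to short horizons and gives way to $-2\log(T-t)$ at long ones. It also shows that the conclusion of BGV's Theorem~2 persists until $\log\rho$ reaches order $\sqrt{N\log N}$, or until $T$ reaches order $\log^2\rho$, and can fail beyond either point. On the structural side, we extend their Theorem~1 to general priors and strengthen it to monotonicity in each vote count.

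Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} recalls the model. Section~\ref{sec:structure} contains the exact results and Section~\ref{sec:approx} the main theorem and its consequences. Section~\ref{sec:conclusion} lists what remains open. Proofs are in the Appendix.

\section{Related Literature}\label{sec:lit}

The closest work is BGV. We take from it the model, the statistic $\beta^2$, and the use of $\G$ as a benchmark. BGV also compute the Gaussian asymptotics of $\G$, constant included, in their range of parameters. Our contribution is to find the planner's effective cost of waiting, and to do so outside that range as well.

A second strand studies the shape of Bayes tests for composite hypotheses. \citet{Sobel} proved that the continuation region at each sample size is an interval, for exponential families and general priors, and \citet{EW} study its monotonicity in time. Our Theorem~\ref{thm:monotone} is an elementary result of this kind. Asymptotic boundaries for unlimited populations go back to \citet{Chernoff}, \citet{Bather} and \citet{Schwarz}, with a unified treatment by \citet{Lai88}. \citet{Lai79} considers finite populations. Ties in the P\'olya urn, which drive our formula for $\G$, are studied by \citet{ABK}.

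The third strand supplies our main tools. \citet{Lorden} introduced the numbers $L$ to obtain nearly optimal tests among finitely many distributions. See \citet{FT} for a later use, and \citet{BT} for an account of Lorden's related work on composite hypotheses. In our problem the hypotheses are not separated and there is a deadline. The relevant alternative is the most likely route to a tie before the deadline or before the electorate is exhausted. We also use the ratio form of a stopping problem due to \citet{Gittins}, and the Sparre Andersen identity for random walks \citep[Section~XII.7]{Feller}.

\section{Model}\label{sec:model}

\subsection{Votes and Payoffs}

There is an odd number $N=2h-1$ of voters. A parameter $p$ is uniform on $[0,1]$, and given $p$ each voter independently supports a proposal with probability $p$. At each date $t=1,\dots,T$, a further $A_t\sim\mathrm{Poisson}(\lambda(t))$ voters reveal their preferences, or all remaining voters if fewer are left. The $A_t$ are independent of each other and of preferences, and $\lambda(t)>0$. The tally is $(s^+,s^-)$, turnout is $s=s^++s^-$, and the lead is $d=|s^+-s^-|$.

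Let $\mu(s^+,s^-)$ be the posterior probability that at least $h$ voters are supporters. Stopping pays $U=R\max\{\mu,1-\mu\}$, each period of delay costs $\kappa$, and $\rho=R/\kappa$. Thus
\[
V_T=U,\qquad V_t=\max\{U,\mathcal C_t\},\qquad \mathcal C_t=-\kappa+\E[V_{t+1}\mid s^+,s^-].
\]
The optimal rule $\phi^*$ continues if and only if $\mathcal C_t>U$. As in BGV, $d_t^*(s)$ is one plus the largest lead at which it continues, and is zero if there is none.

By symmetry we may take $s^+\ge s^-$. The planner stops if $t=T$ or $s^+\ge h$, so we call a state \emph{open} if $t<T$ and $s^-\le s^+<h$. At an open state we write
\[
m=T-t,\qquad y_n=\lambda(t+1)+\dots+\lambda(t+n),\qquad \lambda=y_1,\qquad \Delta=y_m,
\]
\[
v=\min\{\Delta,N-s\},\qquad \sigma=\frac{sv}{s+v},\qquad \beta^2=\frac{d^2}{\sigma},\qquad B=\min\{d,\beta^2\},
\]
with $\beta=B=0$ if $d=0$. Here $s+v$ is BGV's forecast $\hat s_T$ of final turnout, and $\beta^2=(d/s)^2/(1/s-1/\hat s_T)$ is their statistic.

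\subsection{Critical Stakes}

For a stopping time $\tau\in\{1,\dots,m\}$, let $\Gamma(\tau)$ be the expected increase in $U/R$ from waiting $\tau$ more periods. Define the \emph{index} of the state by
\[
\nu=\sup_\tau\frac{\Gamma(\tau)}{\E\tau}.
\]
Since $\mathcal C_t-U=\max_\tau\{R\,\Gamma(\tau)-\kappa\,\E\tau\}$,
\begin{equation}\label{eq:index}
\phi^*\text{ continues}\iff\rho\nu>1.
\end{equation}
The index does not depend on $\rho$, so finding it solves the problem for all stakes at once. With $\G=\Gamma(m)$, the two benchmarks of BGV read
\begin{equation}\label{eq:bracket}
\G/m\le\nu\le\G.
\end{equation}

\section{The Optimal Rule}\label{sec:structure}

\subsection{Monotonicity in the Vote Counts}

The threshold property compares tallies with equal turnout. The following theorem also compares different turnouts, and it needs neither the uniform prior nor Poisson arrivals.

\begin{theorem}\label{thm:monotone}
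Let $p$ have any prior that charges $(0,1)$, and let the independent batch sizes $A_t$ have any laws. If immediate acceptance is optimal at $(s^+,s^-,t)$, then it is optimal at $(s^++1,s^-,t)$ and at $(s^+,s^--1,t)$, whenever these states are feasible. The symmetric statement holds for rejection. In the model of Section~\ref{sec:model}, it follows that $\phi^*$ continues if and only if $d<d_t^*(s)$, and that $|d_t^*(s+1)-d_t^*(s)|\le1$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:monotone}.\end{proof}

At a given date, then, an extra vote against a proposal can never trigger its acceptance, as it can under a fixed participation quorum. From now on we return to the model of Section~\ref{sec:model}.

\subsection{The Value of Waiting}

Let $u_j=\binom{2j}{j}4^{-j}$, and let $\Pi_y$ denote a Poisson variable with mean $y$. From an open state, a tie is reached after $i$ favorable and $i+d$ unfavorable votes, where $0\le i\le I:=h-1-s^+$. Throughout, $a=2i+d$ is the total number of these votes. Its \emph{admissible} values are $d,d+2,\dots,N-s-1$. Put
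\[
f=(s+1)\binom{s}{s^+}2^{-s},\qquad w_a=\frac{u_{I-i}}{s^++i+1}\binom ai2^{-a}.
\]

\begin{lemma}\label{lem:ties}
At every open state, $\Gamma(n)=g(y_n)$ for $1\le n\le m$, where
\begin{equation}\label{eq:g}
g(y)=\frac{f}{4u_h}\sum_{i=0}^{I}w_a\,P(\Pi_y>a).
\end{equation}
In particular, $\G=g(\Delta)$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:ties}.\end{proof}

BGV describe the continuation region as lens-shaped, on the basis of their numerical solution. The lemma shows that this depends on the parameters.

\begin{example}
Let $t=T-1$, $\lambda(T)=N/6$ and $\rho=4$, so that $\nu=\G$. Take $d\in\{0,1\}$ and let $N\to\infty$ with $s/N\to x\in(0,5/6)$. By Stirling's formula, \eqref{eq:g} is asymptotically a Riemann sum, and
\[
\G\to\frac1{2\pi}\int_x^{x+1/6}\frac{\sqrt x\,dk}{k\sqrt{(k-x)(1-k)}}=\frac1\pi\arctan\frac1{\sqrt{x(5-6x)}}.
\]
The limit is below $1/4$ for $x\in(1/3,1/2)$ and above $1/4$ outside $[1/3,1/2]$. For large $N$, the planner therefore waits at small leads when turnout is near $N/4$ or $2N/3$, but stops at every lead when it is near $5N/12$. The continuation region is disconnected.
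\end{example}

\section{Locating the Optimal Threshold}\label{sec:approx}

\subsection{A Uniform Approximation}

Measure time in expected arrivals. For a pair of rates $q=(q^+,q^-)\in[0,\infty)^2$, let $P_q$ be the law of two independent Poisson processes $X=(X^+,X^-)$ with these rates. For $q\ne q'$, define the overlap of the two laws and Lorden's number by
\[
\Omega_y(q,q')=\sum_{k\in\mathbb N_0^2}\min\{P_q(X_y=k),P_{q'}(X_y=k)\},
\]
\[
L(\lambda;q,q')=\exp\Bigl(-\sum_{n\ge1}\frac{\Omega_{n\lambda}(q,q')}{n}\Bigr).
\]

\begin{definition}
At an open state with $d\ge1$, let $a^*=\min\{N-s,\sqrt{v^2+d^2}\}$. The \emph{observed rates} and the \emph{reversal rates} are
\[
r=\Bigl(\frac{s^+}{s},\frac{s^-}{s}\Bigr),\qquad r^*=\Bigl(\frac{a^*-d}{2v},\frac{a^*+d}{2v}\Bigr).
\]
We set
\[
L=L(\lambda;r,r^*),\qquad L_{\boldsymbol\lambda}=\sup_\tau\frac{P_{r^*}(\tau=m)}{\E_r\tau}.
\]
The supremum is over stopping times $\tau\in\{1,\dots,m\}$ that at step $n$ have observed $X$ up to time $y_n$.
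\end{definition}

At the reversal rates, the expected lead reaches zero just when time or voters run out. We call the arrivals \emph{$K$-regular} if
\[
|\log\lambda(t'+1)-\log\lambda(t')|\le K/T\qquad\text{for all }t'<T.
\]
This restricts the shape of the arrival profile and not its level. Constant rates are $0$-regular, and the log-linear profile that BGV fit to their data is $3.05$-regular for every $T$.

\begin{theorem}\label{thm:main}
For every $K\ge0$ there are positive constants $B_K$ and $C_K$, depending only on $K$, such that the following hold for all $N$, all $T$ and all open states.
\begin{enumerate}[(i)]
\item If the arrivals are $K$-regular and $B\ge B_K$, then
\[
\Bigl|\log\frac{\nu}{\G L}\Bigr|\le C_KB^{-1/4}.
\]
Hence, for every $\rho$, the optimal rule continues if $\log(\rho\G L)>C_KB^{-1/4}$ and stops if $\log(\rho\G L)\le-C_KB^{-1/4}$.
\item If the arrivals are $K$-regular and $B\le B_K$, then
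\[
\max_{1\le n\le m}\frac{g(y_n)}{n}\le\nu\le C_K\max_{1\le n\le m}\frac{g(y_n)}{n}.
\]
\item For arbitrary arrival rates and $d\ge1$, with an absolute constant $C$,
\[
\Bigl|\log\frac{\nu}{\G L_{\boldsymbol\lambda}}\Bigr|\le C\,m\,B^{-1/4}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

By part (i), the planner acts as if the whole option value $\G$ could be bought for $1/L$ periods of delay. If one period suffices to tell the observed rates from the reversal rates, then $L$ is close to one and the upper benchmark in \eqref{eq:bracket} is asymptotically exact. The theorem also applies to unanimous tallies, to turnout that is a vanishing share of the electorate, and to electorates that will be exhausted before the deadline.

Some restriction on either the arrival profile or the horizon is necessary for these formulas. Part (i) fails without regularity: if $m\ge2$ and $\lambda(t+1)\to0$, then $L\to0$ while $\nu/\G\ge1/m$. The next example shows that part (iii) cannot be uniform in $m$.

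\begin{example}
Take the tally $(d,0)$ with $N=2d+1$ and $\Delta=d$, so that $B=d$ and $I=0$. Let $y_1=d/2$ and $y_{m-1}\le2d/3$. Under $P_r$ no unfavorable vote ever arrives. Waiting to the end if the first batch contains one, and stopping otherwise, shows that $L_{\boldsymbol\lambda}\ge1-e^{-d/2}$. On the other hand, $\Gamma(\tau)\le g(2d/3)+P(\tau=m)$, so $\nu\le g(2d/3)+1/m$. Hence
\[
\limsup_{m\to\infty}\frac{\nu}{\G}\le\frac{P(\Pi_{2d/3}>d)}{P(\Pi_d>d)},
\]
which tends to zero as $d\to\infty$.
\end{example}

\subsection{A Closed-Form Boundary}

Let $\mathcal S_\varepsilon$ be BGV's set of interior states, those with $t<T$ and $\min\{s,v,N-s-v\}\ge\varepsilon N$. On this set the factors $\G$ and $L$ simplify. Define
\begin{equation}\label{eq:b}
b(d)=2\int_0^d\Bigl(\operatorname{artanh}\frac xs+\operatorname{arsinh}\frac xv\Bigr)dx
=\beta^2+\frac{d^4}{6s^3}-\frac{d^4}{12v^3}+O\Bigl(\frac{d^6}{N^5}\Bigr),
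\end{equation}
where the expansion is for $d=o(N)$. With $\Phi$ the standard normal distribution function, let
\[
\mathcal L(x)=\exp\Bigl(-2\sum_{n\ge1}\frac{\Phi(-x\sqrt n/2)}{n}\Bigr).
\]
The function $2\mathcal L(x)/x^2$ is the overshoot correction of \citet{Siegmund}, which tends to one as $x\to0$. As $x\to\infty$, $\mathcal L(x)\to1$.

\begin{corollary}\label{cor:closed}
Fix $K$ and $\varepsilon$. Consider a sequence of problems with $K$-regular arrivals, and of turnouts and dates in $\mathcal S_\varepsilon$, such that $\ell:=\log(\rho/m)\to\infty$ and $\ell=o(N)$. Let
\begin{equation}\label{eq:bstar}
b^*=2\log\rho-2\log\ell+\log\frac{Nv}{4\pi^2s(N-s-v)}+2\log\mathcal L\Bigl(\sqrt{2\ell\lambda/\sigma}\Bigr).
\end{equation}
Then $\phi^*$ continues if $b(d)<b^*-o(1)$ and stops if $b(d)>b^*+o(1)$. If $\ell=o(\sqrt N)$, the same holds with $\beta^2$ in place of $b(d)$. Moreover,
\begin{equation}\label{eq:order}
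b^*=2\log\rho-2\log\max\{m,\ell\}+O(1).
\end{equation}
\end{corollary}
\begin{proof}See Appendix~\ref{app:closed}.\end{proof}

If $m=o(\log\rho)$, the last term of \eqref{eq:bstar} vanishes, and the boundary is BGV's level plus an explicit function of turnout. If $m/\ell\to\infty$, the iterated logarithm cancels and
\[
b^*=2\log\frac{\rho\lambda}{\sigma}+\log\frac{Nv}{4\pi^2s(N-s-v)}+o(1).
\]

We can now say how far BGV's approximation extends. Their rule $\hat\phi$ stops when $\beta^2\ge\hat b:=2\log\rho-2\log\log\rho$. Call it \emph{accurate} if the conclusion of their Theorem~2 holds, that is, if it agrees with $\phi^*$ at every state of $\mathcal S_\varepsilon$ with $|\beta^2/\hat b-1|>\log\log\rho/\log\rho$. We write $x\ll y$ for $x=o(y)$.

\begin{corollary}\label{cor:range}
Fix $K$ and $\varepsilon$, and let $N,\rho\to\infty$.
\begin{enumerate}[(i)]
\item Let $T\ge2$ be fixed. For arbitrary arrival rates, $\hat\phi$ is eventually accurate if $\log\rho\ll\sqrt{N\log N}$. It need not be if $\sqrt{N\log N}\ll\log\rho\ll N$.
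\item Let $\log\rho=O(\sqrt N)$. For $K$-regular arrivals, $\hat\phi$ is eventually accurate if $T\ll\log^2\rho$. It need not be if $\log^2\rho\ll T\ll\rho$.
\end{enumerate}
Both failures occur throughout the stated ranges for $\varepsilon=1/5$ and a suitable constant arrival rate.
\end{corollary}
\begin{proof}See Appendix~\ref{app:range}.\end{proof}

\section{Discussion and Conclusion}\label{sec:conclusion}

The optimal majority-quorum rule is governed by two quantities: the value of the ties that may still occur, and the speed at which the planner can learn whether one is approaching. Their product gives the critical stakes without backward induction. It also shows that the frequency of review shifts the boundary once the number of remaining dates reaches the order of $\log\rho$.

Three limitations remain. We have not optimized the exponent $1/4$ or computed the constants, so Theorem~\ref{thm:main} gives no numerical guarantee for a particular small electorate. At bounded evidence we obtain the index only up to a constant factor. Finally, Theorem~\ref{thm:main} uses the uniform prior, and we have not extended it to the priors allowed in Theorem~\ref{thm:monotone}.

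\appendix
\section*{Appendix: Proofs}
\setcounter{section}{1}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

\subsection{Proof of Theorem~\ref{thm:monotone}}\label{app:monotone}

Let $\mathcal M$ be the class of functions of the tally $(j,k)$ that are non-increasing in $j$ and non-decreasing in $k$. The probability $q(j,k)=\E[p\mid j,k]$ that the next vote is favorable satisfies
\[
q(j+1,k)=\E[p^2\mid j,k]/\E[p\mid j,k]\ge q(j,k),
\]
and symmetrically $q(j,k+1)\le q(j,k)$. Define the one-vote operator by
\[
\mathsf PF(j,k)=q(j,k)F(j+1,k)+(1-q(j,k))F(j,k+1)
\]
for $j+k<N$, and by $\mathsf PF=F$ for $j+k=N$.

This operator preserves $\mathcal M$. Let $F\in\mathcal M$, so that $F(j+1,k)\le F(j,k+1)$. If $j+k\le N-2$, then with $q'=q(j+1,k)$,
\[
\mathsf PF(j+1,k)\le q'F(j+1,k)+(1-q')F(j,k+1)\le\mathsf PF(j,k).
\]
If $j+k=N-1$, then $\mathsf PF(j+1,k)=F(j+1,k)\le\mathsf PF(j,k)$. The argument for $k$ is symmetric.

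Since $\mu=\mathsf P^N\mathbf 1\{j\ge h\}$, we have $-\mu\in\mathcal M$ and $\mathsf P\mu=\mu$. The functions $F_t=V_t-R\mu\ge0$ satisfy
\[
F_t=\max\bigl\{0,\ R(1-2\mu),\ -\kappa+\E\,\mathsf P^{A_{t+1}}F_{t+1}\bigr\},
\]
with the last entry omitted at $t=T$. By backward induction, $F_t\in\mathcal M$. Acceptance is optimal exactly where $F_t=0$, which proves the first claim. Exchanging the alternatives proves the second.

Under the uniform prior, stopping at $s^+\ge s^-$ is optimal exactly when acceptance is. Replacing an unfavorable vote by a favorable one gives the threshold form. If $\phi^*$ continues at turnout $s$ and lead $d\ge1$, the first claim shows that it continues at turnout $s\pm1$ and lead $d-1$. Hence $d_t^*(s\pm1)\ge d_t^*(s)-1$. \qed

\subsection{Proof of Lemma~\ref{lem:ties}}\label{app:ties}

We prove a representation of $\Gamma(\tau)$ for every $\tau$. Given the current tally, $p\sim\mathrm{Beta}(s^++1,s^-+1)$. Given $p$, let $X$ have law $P_{r_p}$, where $r_p=(p,1-p)$, and let $(\F_y)$ be its filtration. The first $N-s$ points of $X$ are the remaining votes, and date $t+n$ corresponds to time $y_n$. The tally is Markov for $(\F_{y_n})$, so we may let $\tau$ range over all stopping times of this filtration without changing $\nu$. We write $P$ and $\E$ for the law and expectation with $p$ averaged out.

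We first compute $\gamma_j=\mu(j+1,j)-\frac12$ for $j\le h-1$. Take independent uniform variables $p,\xi_1,\dots,\xi_N$, and let voter $k$ be a supporter if $\xi_k<p$. Supporters are a majority exactly when $p$ lies in the upper half of these $2h$ numbers. Given the tally $(j+1,j)$, this means that at most $j+1$ of the $2j+2$ numbers $p,\xi_1,\dots,\xi_{2j+1}$ lie in the lower half. That count is hypergeometric, symmetric about $j+1$, and independent of the relative order of the $2j+2$ numbers. Therefore
\[
\gamma_j=\frac12\binom h{j+1}^2\Big/\binom{2h}{2j+2}=\frac{u_{j+1}u_{h-1-j}}{2u_h}.
\]

The belief $\mu$ is a martingale, and it is at least $\frac12$ when $s^+\ge s^-$ and at most $\frac12$ when $s^+\le s^-$. So $\max\{\mu,1-\mu\}$ has zero drift away from ties. At the tie $(j,j)$ it jumps up by $\gamma_j$ at rate one. Dynkin's formula gives
\[
\Gamma(\tau)=\sum_{i=0}^I\int_0^\Delta\gamma_{s^++i}\,P\bigl(X_y=(i,i+d),\ y_\tau>y\bigr)\,dy.
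\]
With $j=s^++i$, the Beta integral $\int_0^1p^j(1-p)^jdp=4^{-j}/((2j+2)u_{j+1})$ yields
\[
\omega(i,y):=\gamma_j\,P\bigl(X_y=(i,i+d)\bigr)=\frac f{4u_h}\,w_a\,\frac{e^{-y}y^a}{a!}.
\]
Integrating over $[0,y_n]$ proves the lemma. \qed

\medskip
For later use, let $Q$ be the following law. Draw $(i,\zeta)\in\{0,\dots,I\}\times(0,\Delta)$ with density $\omega/\G$. Then place $i$ favorable and $i+d$ unfavorable votes independently and uniformly on $[0,\zeta]$. Write $Q_{i,\zeta}$ for the conditional law given the \emph{tie} $(i,\zeta)$. Poisson points are uniform given their number, so
\begin{equation}\label{eq:rep}
\Gamma(\tau)=\G\cdot Q(y_\tau>\zeta).
\end{equation}
We write $\hat r=(i,i+d)/\zeta$ for the average rates on the way to the tie.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Step~1 studies the test between two known Poisson laws. Step~2 shows that $r_p$ is close to $r$ and that $\hat r$ is close to $r^*$. Steps~3 and~4 prove the two bounds of part (i), and Steps~5 and~6 prove parts (ii) and (iii). Positive constants $c,C$ may change from line to line. They are absolute in Steps~1, 2 and~6, and depend only on $K$ elsewhere.

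\paragraph{Step 1: Testing between two Poisson laws.}
Let $H(q,q')$ be the Euclidean distance between the coordinatewise square roots of $q$ and $q'$. On $\F_y$, the laws $P_q$ and $P_{q'}$ have Hellinger affinity $e^{-yH(q,q')^2/2}$ and total variation distance $1-\Omega_y(q,q')$. The standard inequalities between these quantities give
\begin{equation}\label{eq:overlap}
1-H(q,q')\sqrt y\le\Omega_y(q,q')\le e^{-yH(q,q')^2/2}.
\end{equation}

If $q\ne q'$ have positive coordinates, let $Z_y$ be the log-likelihood ratio of $P_{q'}$ to $P_q$ on $\F_y$, and let $\eta=\inf\{k\ge1:Z_{k\lambda}\le0\}$. Under any $P_{q''}$, the sequence $(Z_{k\lambda})$ is a random walk. The Sparre Andersen identity \citep[Section~XII.7]{Feller} states that
\begin{equation}\label{eq:SA}
\sum_{k\ge0}z^kP_{q''}(\eta>k)=\exp\sum_{k\ge1}\frac{z^k}{k}P_{q''}(Z_{k\lambda}>0).
\end{equation}
Both sides are power series with non-negative coefficients, so this holds in $[0,\infty]$ for all $z\ge0$. The coefficients of order below $M$ involve only the terms $k<M$ of the exponent, whence
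\begin{equation}\label{eq:trunc}
\E_{q''}[\eta\wedge M]\le\exp\sum_{1\le k<M}\frac1kP_{q''}(Z_{k\lambda}>0).
\end{equation}
Multiplying \eqref{eq:SA} by $1-z$ and letting $z\uparrow1$ gives the first identity below. The second follows from \eqref{eq:SA} at $z=1$ and $\Omega_y=P_q(Z_y>0)+P_{q'}(Z_y\le0)$:
\begin{equation}\label{eq:lorden}
P_{q'}(\eta=\infty)=\exp\Bigl(-\sum_{k\ge1}\frac{P_{q'}(Z_{k\lambda}\le0)}k\Bigr),\qquad
L(\lambda;q,q')=\frac{P_{q'}(\eta=\infty)}{\E_q\eta}.
\end{equation}
Part (c) of the next lemma is a finite-horizon form of Lorden's optimality property.

\begin{lemma}\label{lem:L}
Let $q\ne q'$ in $[0,\infty)^2$, $\lambda>0$ and $x=\lambda H(q,q')^2$.
\begin{enumerate}[(a)]
\item $1-e^{-x/2}\le L(\lambda;q,q')\le\min\{1,e^2x\}$.
\item If $H(q,\tilde q)+H(q',\tilde q')\le\alpha H(q,q')$ and $|\log(\tilde\lambda/\lambda)|\le\alpha^2$ with $\alpha\le\frac12$, then $|\log L(\tilde\lambda;\tilde q,\tilde q')-\log L(\lambda;q,q')|\le C\alpha$.
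\item For every bounded stopping time $\tau\ge1$ of $(\F_{k\lambda})$, every $n\ge1$ and every $\theta>0$,
\[
P_{q'}(\tau\ge n)\le\frac{(1+\theta)L(\lambda;q,q')}{1-e^{-\theta nx/2}}\,\E_q\tau.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H=H(q,q')$ in this proof.

(a) The lower bound follows from the right side of \eqref{eq:overlap}. For $x\le1$, the left side gives $\sum_n\Omega_{n\lambda}/n\ge\sum_{n\le1/x}(1-\sqrt{nx})/n\ge\log(1/x)-2$.

(b) The number $\sqrt{\Omega_y}$ is the $L^2$ norm of the minimum of the two root densities. Changing the rates moves these root densities by at most $\alpha H\sqrt y$ in total, and leaves the rates at distance at least $H/2$. By \eqref{eq:overlap}, $\Omega_y$ therefore changes by at most $2\alpha H\sqrt y\,e^{-yH^2/16}$. Next, independence of increments gives $\Omega_y\Omega_{y'}\le\Omega_{y+y'}\le\Omega_y$, so
\[
0\le\Omega_y-\Omega_{y+y'}\le H\sqrt{y'}\,e^{-yH^2/2}.
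\]
Changing $\lambda$ corresponds to $y'\le2\alpha^2y$. Thus each of the two changes alters $\log L$ by at most $C\alpha\sum_n\sqrt{x/n}\,e^{-cnx}\le C\alpha$.

(c) By \eqref{eq:overlap} and (b), both sides are continuous in $(q,q')$, so we may assume positive coordinates. Put $z=e^{-\theta x/2}$, and let $\psi$ be the supremum of
\[
\sum_{k\ge0}z^kP_{q'}(\tau>k)\Big/\sum_{k\ge0}z^kP_q(\tau>k)
\]
over all stopping times $1\le\tau\le\infty$. The function
\[
W(\xi)=\sup_{\tau\ge1}\E_q\sum_{0\le k<\tau}z^k(\xi e^{Z_{k\lambda}}-\psi)
\]
is strictly increasing, and $W(1)=0$. The rewards are absolutely summable in expectation. So for $\xi=1$ it is optimal to stop at the first $k\ge1$ with $W(e^{Z_{k\lambda}})\le0$, which is $\eta$. Hence $\eta$ attains $\psi$. By \eqref{eq:SA} and \eqref{eq:overlap},
\[
(1-z)\psi=\exp\Bigl(-\sum_k\frac{z^k\Omega_{k\lambda}}k\Bigr)\le L(\lambda;q,q')\,\frac{1-e^{-(1+\theta)x/2}}{1-e^{-x/2}}\le(1+\theta)L(\lambda;q,q').
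\]
Finally, $P_{q'}(\tau\ge n)(1-z^n)/(1-z)\le\psi\,\E_q\tau$ by the definition of $\psi$.
\end{proof}

We also need to compare $Q_{i,\zeta}$ with a Poisson law:
\begin{equation}\label{eq:bridge}
Q_{i,\zeta}(\mathcal E)\le(1-y/\zeta)^{-2}P_{\hat r}(\mathcal E)\qquad\text{for }0<y<\zeta,\ \mathcal E\in\F_y.
\end{equation}
Under both laws the points in $[0,y]$ are uniform given their numbers. It therefore suffices that the $\mathrm{Binomial}(k,\alpha)$ mass function is at most $(1-\alpha)^{-1}$ times the $\mathrm{Poisson}(k\alpha)$ one. This is known \citep{DW}, and the proof is short. The logarithm of the ratio at $j\le k$ is
\[
k\log(1-\alpha)+k\alpha+\sum_{0\le l<j}\log\frac{1-l/k}{1-\alpha}.
\]
The sum is at most $-\log(1-\alpha)+\int_0^{k\alpha}\log\frac{1-l/k}{1-\alpha}\,dl$, and the integral equals $-k\log(1-\alpha)-k\alpha$.

\paragraph{Step 2: Concentration of the rates.}
From now on $H=H(r,r^*)$ and
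\[
D=H(\hat r,r^*)^2+1/\zeta.
\]

\begin{lemma}\label{lem:conc}
For arbitrary arrival rates and $B\ge16$:
\begin{enumerate}[(a)]
\item $\sigma H^2\ge B/16$;
\item $\E\bigl[(sH(r_p,r)^2)^6\bigr]\le C$;
\item $\E_QD\le C/\sigma$;
\item $Q(\zeta\ge\sigma B^2)\le CB^{-1/4}$.
\end{enumerate}
\end{lemma}

The proof uses three elementary facts. First, multiplying a density by a non-decreasing function makes the normalized law stochastically larger. Second, $P(\Pi_y>x)\ge c$ whenever $1\le x\le y$. Third, for $e_0\ge\dots\ge e_M\ge0$,
\begin{equation}\label{eq:avg}
u_M\sum_le_l\le\sum_lu_{M-l}e_l\le2u_M\sum_le_l,\qquad
\sum_ll^2u_{M-l}e_l\le6u_M\sum_ll^2e_l.
\end{equation}
By linearity it suffices to check \eqref{eq:avg} for $e_l=\mathbf 1\{l\le k\}$. The sequence $u_{M-l}$ increases in $l$ and has sum $(2M+1)u_M$, so $\sum_{l\le k}u_{M-l}\le2(k+1)u_M$. For the last inequality, use also $k^2(k+1)\le3\sum_{l\le k}l^2$.

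\begin{proof}
(a) The second coordinate of $r$ is $(1-d/s)/2$, and that of $r^*$ is at least $(1+d/v)/2$. Thus
\[
\sqrt2\,H\ge\sqrt{1+d/v}-\sqrt{1-d/s}\ge\frac{d/\sigma}{2\sqrt{1+d/\sigma}},
\]
and $\sigma H^2\ge d^2/(8(\sigma+d))\ge B/16$.

(b) Write $p=G_+/(G_++G_-)$ with independent $G_\pm\sim\mathrm{Gamma}(s^\pm+1)$. Then $\sqrt{r_p}$ and $\sqrt r$ are the unit vectors in the directions $(\sqrt{G_+},\sqrt{G_-})$ and $(\sqrt{s^+},\sqrt{s^-})$. Hence $sH(r_p,r)^2\le4\sum_\pm(\sqrt{G_\pm}-\sqrt{s^\pm})^2$. Now $|\sqrt{G_\pm}-\sqrt{s^\pm}|\le1+|G_\pm-s^\pm-1|/\sqrt{s^\pm+1}$, whose moments are bounded uniformly in $s^\pm$.

(c) Put $\chi=1/v+1/d^2\le2/\sigma$ and $\bar\zeta=\min\{a,\Delta\}=\min\{a,v\}$. We establish three estimates and then combine them.

\emph{The time given the number of votes.} Given $a$, the time $\zeta$ is a $\mathrm{Gamma}(a+1)$ variable $G$ conditioned on $G<\Delta$. We claim that
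\begin{equation}\label{eq:time}
\E_Q[\bar\zeta/\zeta\mid a]\le C\quad(a\ge1),\qquad
\E_Q[(\bar\zeta/\zeta-1)^2\mid a]\le C/a\quad(a\ge2).
\end{equation}
If $\Delta\ge a$, the conditioning event has probability at least $c$, while $\E[a/G]=1$ and $\E(a/G-1)^2=1/(a-1)$. If $\Delta<a$, then $\zeta/\Delta$ has density proportional to $y^ae^{-\Delta y}$ on $(0,1)$, and is stochastically larger than when $\Delta=a$. This proves \eqref{eq:time}, without using the assumption on $B$.

\emph{Early ties.} We claim that
\begin{equation}\label{eq:early}
\E_Q(1/\bar\zeta-1/v)^2\le C/d^4.
\end{equation}
Only $a<v$ contributes. The law of $a$ is proportional to $w_aP(\Pi_\Delta>a)$, and for $a<v$ the second factor lies in $[c,1]$. Since $s^++i+1=(s+a+2)/2$,
\[
\frac{w_{a+2}}{w_a}\ge\frac{(a+1)(a+2)}{(a+2)^2-d^2}\cdot\frac{a+2}{a+4}
\ge\frac{a+1}{a+4}\,e^{d^2/(a+2)^2}
\ge\frac{a^2e^{d^2/(4a)}}{(a+2)^2e^{d^2/(4a+8)}}.
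\]
As $(1/a-1/v)^2$ decreases for $a<v$, it suffices to prove \eqref{eq:early} under the law proportional to $a^{-2}e^{-d^2/(4a)}$ on the admissible $a<v$. Let $a_1$ be the largest such value. The intervals $[d^2/a,d^2/(a-2))$ tile an interval with left end $d^2/a_1$, and their lengths lie between $2d^2/a^2$ and $4d^2/a^2\le4$. Comparison with the density proportional to $e^{-x/4}$ on that interval shows that $d^2/a-d^2/a_1$ has bounded second moment. Finally, $v-a_1\le2$ gives $d^2/a_1-d^2/v\le2$. This proves \eqref{eq:early}. In particular,
\begin{equation}\label{eq:inv}
\E_Q[1/a]\le\E_Q[1/\bar\zeta]\le C\chi,\qquad\E_Q[1/\zeta]\le C\chi.
\end{equation}

\emph{The number of votes given the time.} Let $a_\zeta=\min\{N-s,\sqrt{\zeta^2+d^2}\}$. We claim that
\begin{equation}\label{eq:count}
\E_Q\bigl[(\sqrt{a-d}-\sqrt{a_\zeta-d})^2\mid\zeta\bigr]\le C.
\end{equation}
Let $k_0>0$ solve $k_0(k_0+d)=\zeta^2/4$, and put $k=\min\{k_0,I+\frac12\}=(a_\zeta-d)/2$. We must bound the mean of $(\sqrt i-\sqrt k)^2$. We have
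\[
\frac{\omega(i,\zeta)}{\omega(i-1,\zeta)}=\frac{u_{I-i}}{u_{I-i+1}}\cdot\frac{s^++i}{s^++i+1}\cdot\frac{k_0(k_0+d)}{i(i+d)}.
\]
For $1\le i\le k$ this is at least $k/(i+1)$. So, given $i\le k$, the variable $i+1$ stochastically dominates $\Pi_k$ conditioned on $[1,k+1]$. If $k>1$, that event has probability at least $c$, and $(\sqrt i-\sqrt k)^2\le(k-i)^2/k$ has bounded conditional mean. If $k\le1$, then $(\sqrt i-\sqrt k)^2\le1$ for $i\le k$.

Values $i>k$ occur only if $k=k_0$. For them, the last two factors of the ratio have product at most $k/i$. Put $i_1=\lfloor k\rfloor+1$. Given $i\ge i_1$, the variable $i$ is stochastically dominated by the law proportional to $u_{I-i}P(\Pi_k=i)$ on $[i_1,I]$. The Poisson weights decrease there, so \eqref{eq:avg} bounds the conditional mean of $(i-i_1)^2$ by
\[
6\,\E[(\Pi_k-i_1)^2\mid\Pi_k\ge i_1]\le C(1+k).
\]
Since $(\sqrt i-\sqrt k)^2\le(i-i_1+1)^2/\max\{1,k\}$ for $i\ge i_1$, this proves \eqref{eq:count}.

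\emph{Combining the estimates.} For real $x\ge d$ let $\bar r(x)=(x-d,x+d)/(2\min\{x,v\})$, so that $r^*=\bar r(a^*)$. We pass from $\hat r$ to $r^*$ through $\bar r(a)$ and $\bar r(a\vee v)$.

First, $H(\hat r,\bar r(a))^2=(a/\bar\zeta)\bigl(\sqrt{\bar\zeta/\zeta}-1\bigr)^2$. By \eqref{eq:time},
\begin{equation}\label{eq:first}
\E_Q\bigl[H(\hat r,\bar r(a))^2+1/\zeta\mid a\bigr]\le C/\bar\zeta\qquad(a\ge1),
\end{equation}
and the right side has mean at most $C\chi$.

Second, $H(\bar r(a),\bar r(a\vee v))^2$ is at most $2d^2(1/\bar\zeta-1/v)^2$ if $d\le v/2$, and at most $d(1/\bar\zeta-1/v)$ if $d>v/2$. By \eqref{eq:early}, its mean is at most $C\chi$ in both cases.

Third, $H(\bar r(a\vee v),r^*)^2\le\bigl(\sqrt{(a\vee v)-d}-\sqrt{a^*-d}\bigr)^2/v$. By \eqref{eq:count}, its mean is at most $(C+2\E_QF^2)/v$, where
\[
F=\sqrt{a^*-d}-\sqrt{(a_\zeta\vee v)-d}\ge0.
\]
If $\zeta\ge v$, then $F=0$. If $\zeta<v$, then $a_\zeta-d\ge(\zeta/v)^2(a^*-d)$, because $\sqrt{\zeta^2+d^2}-d=\zeta^2/(\sqrt{\zeta^2+d^2}+d)$. As $a^*-d\le v$, this gives
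\[
F\le\sqrt v\,(1-\zeta/v)\le\sqrt v\,|\bar\zeta/\zeta-1|+v^{3/2}(1/\bar\zeta-1/v).
\]
Also $F\le4d^2v^{-3/2}$. This follows from $a^*-v\le d^2/(2v)$ if $d\le v/2$, and from $F\le\sqrt v$ otherwise. Bounding a minimum by a geometric mean, we obtain
\[
F^2\le2v(\bar\zeta/\zeta-1)^2+8d^2(1/\bar\zeta-1/v).
\]
By \eqref{eq:time}, \eqref{eq:early} and \eqref{eq:inv}, $\E_QF^2/v\le C\chi$. This proves (c).

(d) We have $\E_Q[\zeta\mid a]\le\min\{a+1,\Delta\}\le v$. If $v\le s$, then $v\le2\sigma$ and Markov's inequality suffices. If $v>s$, then $\sigma\ge s/2\ge d/2$, so $B\le\beta^2\le2B$ and $s\le d^2\le2\sigma B$. Put $x=\sigma B^{3/2}\ge2d^2$, and suppose that some admissible $a$ exceeds $x$.

Dropping the decreasing factor $P(\Pi_\Delta>a)$ makes $a$ stochastically larger. For $a\ge d^2$, Stirling's formula gives $w_a\asymp u_{I-i}a^{-3/2}$. So the weights $w_a$ put mass at least $cu_I/d$ on $[d^2,2d^2]$. By \eqref{eq:avg} applied to $(a\vee x)^{-3/2}$, they put mass at most $Cu_I/\sqrt x$ above $x$. Hence $Q(a>x)\le Cd/\sqrt x\le CB^{-1/4}$, which holds trivially if no admissible $a$ exceeds $x$. Finally, $Q(\zeta\ge\sigma B^2,\,a\le x)\le(x+1)/(\sigma B^2)\le CB^{-1/2}$.
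\end{proof}

\paragraph{Step 3: The upper bound in part (i).}
Put $\delta=B^{-1/4}$ and $\bar y=\delta^2\sigma$, and let $n_1$ be the least $n$ with $y_n>\bar y$. In Steps~3 and~4, $\delta$ is assumed small enough in terms of $K$; this defines $B_K$. Regularity gives $|\log(y_n/(n\lambda))|\le K(n-1)/T\le K$. Hence $(n_1-1)/T\le e^{2K}\bar y/\Delta\le e^{2K}\delta^2$, and
\begin{equation}\label{eq:grid}
n\lambda_-\le y_n\le n\lambda_+\quad(n\le n_1),\qquad\text{where }\lambda_\pm=\lambda\exp(\pm Ke^{2K}\delta^2).
\end{equation}

Call $p$ \emph{typical} if $H(r_p,r)\le\delta H$, and call a tie \emph{typical} if $\sigma D\le1/\delta$. By Lemma~\ref{lem:conc}, each is typical with probability at least $1-C\delta$. Moreover $\sigma H^2\ge\delta^{-4}/16$, so a typical tie satisfies
\begin{equation}\label{eq:typical}
\zeta\ge\bar y/\delta,\qquad\zeta H^2\ge\delta^{-3}/16,\qquad H(\hat r,r^*)\le\delta H/2.
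\end{equation}

Fix any $\tau$, any $p$, and a tie with $\hat r\ne r_p$; for given $p$ the other ties form a $Q$-null set. Let $0<y<\zeta$, let $n$ be least with $y_n>y$, and let $\lambda'$ satisfy $y_k\le k\lambda'$ for $k\le n$. Then $\tau\wedge n$ is a stopping time of $(\F_{k\lambda'})$, $n\lambda'>y$, and $\{y_\tau>\zeta\}\subseteq\{\tau\ge n\}\in\F_y$. By \eqref{eq:bridge} and Lemma~\ref{lem:L}(c),
\begin{equation}\label{eq:upper}
Q_{i,\zeta}(y_\tau>\zeta)\le\frac{(1+\theta)\,L(\lambda';r_p,\hat r)}{(1-y/\zeta)^2\bigl(1-e^{-\theta yH(r_p,\hat r)^2/2}\bigr)}\;\E_{r_p}\tau.
\end{equation}
Take $y=\zeta/2$, $\lambda'=e^K\lambda$ and $\theta=2/(yH(r_p,\hat r)^2)$. With Lemma~\ref{lem:L}(a) and $\tau\ge1$, this gives a bound that is valid whatever the value of $B$:
\begin{equation}\label{eq:crude}
Q_{i,\zeta}(y_\tau>\zeta)\le C\min\bigl\{1,\ \lambda\bigl(H(r_p,\hat r)^2+1/\zeta\bigr)\bigr\}\,\E_{r_p}\tau.
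\end{equation}

Now let $p$ be typical. For a typical tie, take $y=\bar y$, $\lambda'=\lambda_+$ and $\theta=\delta$ in \eqref{eq:upper}. Then $\theta yH(r_p,\hat r)^2\ge c/\delta$. By \eqref{eq:typical} and Lemma~\ref{lem:L}(b), the right side of \eqref{eq:upper} is at most $(1+C\delta)L\,\E_{r_p}\tau$.

For an atypical tie, \eqref{eq:crude} and Lemma~\ref{lem:L}(a) give the bound $CL(1+D/H^2)\E_{r_p}\tau$. By Lemma~\ref{lem:conc}, the $Q$-integral of $1+D/H^2$ over atypical ties is at most $C\delta$. Therefore
\[
Q(y_\tau>\zeta)\le(1+C\delta)L\,\E_{r_p}\tau\qquad\text{for every typical }p.
\]
Integrating over typical $p$ and using \eqref{eq:rep} yields $\nu\le(1+C\delta)\G L$.

\paragraph{Step 4: The lower bound in part (i).}
We use the time $\eta$ of Step~1 for a slightly harder pair of hypotheses. In each coordinate, move $\sqrt r$ and $\sqrt{r^*}$ toward each other by $\delta H$ each, stopping at the midpoint if they meet. Call the resulting rates $q_0$ and $q_1$. All their coordinates are positive, because the first coordinate of $r$ and the second of $r^*$ are at least $\frac12$. Each has moved by at most $\sqrt2\,\delta H$, so $H(q_0,q_1)\ge H/2$.

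Let $Z$ be the log-likelihood ratio of $P_{q_1}$ to $P_{q_0}$, let $\eta=\inf\{k\ge1:Z_{k\lambda_-}\le0\}$, and put $x=\lambda_-H(q_0,q_1)^2$. By \eqref{eq:lorden} and Lemma~\ref{lem:L}(b),
\begin{equation}\label{eq:ratio}
P_{q_1}(\eta=\infty)/\E_{q_0}\eta\ge(1-C\delta)L.
\end{equation}
Adding a point to a coordinate of $X$ weakly increases $\eta$ if $q_1>q_0$ in that coordinate. It weakly decreases $\eta$ if $q_1<q_0$ there, and has no effect if they are equal.

Let $Y=\sigma B^2$. Let $\tau$ be the least $n\le m$ with $y_n\ge\min\{\eta\lambda_-,Y\}$, and $\tau=m$ if there is none. This is a stopping time of $(\F_{y_n})$.

\emph{The cost of $\tau$.} With $M=\lceil Y/\lambda_-\rceil$, regularity gives $\tau\le2e^K(\eta\wedge M)$. If $\eta\le n_1$, then $\tau\le\eta$ by \eqref{eq:grid}. Put $z=e^{\delta x}$. If $\eta>n_1$, then $\sum_{0\le k<\eta}z^k\ge\eta z^{n_1/2}\ge2e^K\eta$, since $n_1x\ge c\bar yH^2\ge c\delta^{-2}$. So $\tau\le\sum_{0\le k<\eta}z^k$ in all cases.

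For typical $p$, the monotonicity just noted shows that $\eta$ is stochastically smaller under $P_{r_p}$ than under $P_{q_0}$. By \eqref{eq:SA} and \eqref{eq:overlap},
\[
\frac{\E_{r_p}\tau}{\E_{q_0}\eta}\le\exp\sum_{k\ge1}\frac{(z^k-1)e^{-kx/2}}k=\frac{1-e^{-x/2}}{1-e^{-(1-2\delta)x/2}}\le\frac1{1-2\delta}.
\]
For any $p$, \eqref{eq:trunc} and the total variation bound in \eqref{eq:overlap} give
\[
\frac{\E_{r_p}[\eta\wedge M]}{\E_{q_0}\eta}\le\exp\sum_{1\le k<M}\frac{\min\{1,H(r_p,q_0)\sqrt{k\lambda_-}\}}k\le e^3\bigl(1+YH(r_p,q_0)^2\bigr).
\]
Let $\xi=sH(r_p,r)^2$. For atypical $p$ we have $\xi\ge\sqrt B/16$ and $YH(r_p,q_0)^2\le9B^2\xi$. By Lemma~\ref{lem:conc}(b), $\E[1+9B^2\xi;\ \xi\ge\sqrt B/16]\le CB^{-1/2}$. Averaging over $p$ gives
\begin{equation}\label{eq:cost}
\E\tau\le(1+C\delta)\,\E_{q_0}\eta.
\end{equation}

\emph{The gain from $\tau$.} Fix a typical tie with $\zeta<Y$. The event $\mathcal E=\{\eta\lambda_->\zeta\}\in\F_\zeta$ implies $y_\tau>\zeta$. Let $S(k)=P_{q_1}(\mathcal E\mid X_\zeta=k)$, so that $Q_{i,\zeta}(\mathcal E)=S(\zeta\hat r)$. The function $S$ is monotone in each count in the same sense as $\eta$. In each coordinate where $q_0\ne q_1$, \eqref{eq:typical} shows that $\sqrt{\hat r}$ lies beyond $\sqrt{q_1}$, as seen from $\sqrt{q_0}$, by at least $\delta H/2$. Hence $S(X_\zeta)\le S(\zeta\hat r)$ unless, for one of the two signs,
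\[
|X_\zeta^\pm-q_1^\pm\zeta|\ge\zeta\sqrt{q_1^\pm}\;\delta H/2.
\]
Apply Chebyshev's inequality to the martingales $X_y^\pm-q_1^\pm y$ stopped at $(\eta\lambda_-)\wedge\zeta$. This gives
\begin{equation}\label{eq:cheb}
P_{q_1}(\eta=\infty)\le P_{q_1}(\mathcal E)\le Q_{i,\zeta}(\mathcal E)+\frac{8\,\E_{q_1}[(\eta\lambda_-)\wedge\zeta]}{\zeta^2\delta^2H^2}.
\end{equation}

We claim that $\E_{q_1}[(\eta\lambda_-)\wedge\zeta]\le C\zeta P_{q_1}(\eta=\infty)$. If $x\ge1$, this holds because $P_{q_1}(\eta=\infty)\ge1-e^{-1/2}$ by \eqref{eq:lorden} and Lemma~\ref{lem:L}(a). If $x<1$, let $M'=\lceil\zeta/\lambda_-\rceil$. By \eqref{eq:typical}, $\zeta x/\lambda_-\ge1$, so $M'x\ge1$ and $M'\lambda_-\le2\zeta$. Then \eqref{eq:trunc}, \eqref{eq:lorden} and \eqref{eq:overlap} give
\[
\E_{q_1}[\eta\wedge M']\le eM'P_{q_1}(\eta=\infty)\exp\sum_{k\ge M'}\frac{e^{-kx/2}}k\le e^3M'P_{q_1}(\eta=\infty),
\]
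which proves the claim.

Since $\zeta\delta^2H^2\ge1/(16\delta)$, \eqref{eq:cheb} now yields $Q_{i,\zeta}(\mathcal E)\ge(1-C\delta)P_{q_1}(\eta=\infty)$. By Lemma~\ref{lem:conc}(d), typical ties with $\zeta<Y$ have $Q$-probability at least $1-C\delta$. So \eqref{eq:rep} gives $\Gamma(\tau)\ge(1-C\delta)\,\G\,P_{q_1}(\eta=\infty)$. With \eqref{eq:ratio} and \eqref{eq:cost}, we obtain $\nu\ge(1-C\delta)\G L$. Together with Step~3 and \eqref{eq:index}, this proves part (i).

\paragraph{Step 5: Bounded evidence.}
The lower bound in part (ii) comes from the constant stopping times. For the upper bound, note that $B\le B_K$ implies
\[
d^2+1\le C\min\{s+1,\ v\vee1\}.
\]
Put $f_0=f/(4u_h)$ and fix $\tau$. By \eqref{eq:rep},
\[
\Gamma(\tau)=f_0\sum_aw_aP(\Pi_\Delta>a)\,Q(y_\tau>\zeta\mid a).
\]
The terms with $1\le a\le\lambda$ total at most $Cg(\lambda)$, since $P(\Pi_\lambda>a)\ge c$ for them. The term $a=0$, if present, is $f_0w_0$ times the expected minimum of $y_\tau$ and the first arrival time. It is at most $f_0w_0\min\{1,e^K\lambda\E\tau\}\le Cg(\lambda)\E\tau$. It remains to treat $a>\lambda$.

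Let $r^\circ=(\frac12,\frac12)$. We have $\E H(r_p,r^\circ)^2\le4\E(p-\frac12)^2\le C/(s+1)$. So there is a $p$ with $H(r_p,r^\circ)^2\le C/(s+1)$ and $\E_{r_p}\tau\le2\E\tau$. Put $J=(\sqrt a-\sqrt{\bar\zeta})^2$. Passing through $(a/\bar\zeta)r^\circ$ shows that $H(\bar r(a),r^\circ)^2\le2(d^2/a+J)/\bar\zeta$. By \eqref{eq:first} and \eqref{eq:crude}, the terms with $a>\lambda$ total at most $Cf_0\Sigma\,\E\tau$, where
\[
\Sigma=\sum_{a>\lambda}w_aP(\Pi_\Delta>a)\min\Bigl\{1,\ \frac\lambda{s+1}+\frac{\lambda(1+d^2/a+J)}{\bar\zeta}\Bigr\}.
\]
We show that $f_0\Sigma\le Cg(y_n)/n$ for some $n$.

Suppose first that $\Delta\le1$. Then $d\le C$, and the minimum is at most $Ca\lambda/\Delta\le Ca/m$. Also $w_a\le Caw_d$ by \eqref{eq:avg}, and $P(\Pi_\Delta>a)\le\Delta^{a+1}/(a+1)!$. Hence $f_0\Sigma\le Cf_0w_d\Delta^{d+1}/m\le Cg(\Delta)/m$.

Suppose now that $\Delta>1$, and put $A=\lambda+d^2+1$. The sum is empty unless $\lambda<N-s$, so we may assume $A\le Cv$. We use the Chernoff bound $P(\Pi_\Delta>a)\le e^{-J}$, the inequality $a/\bar\zeta\le2+2J$, and the binomial bound $\binom ai2^{-a}\le Ca^{-1/2}e^{-cd^2/a}$. They show that each term of $\Sigma$ is at most
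\[
Cu_{I-i}\frac{(1+d^2/a)e^{-cd^2/a}}{(s+a)\sqrt a}\min\Bigl\{1,\frac\lambda{s+1}+\frac\lambda a\Bigr\}
\le\frac{Cu_{I-i}}{(a+A)^{3/2}}\min\Bigl\{1,\frac\lambda{s+1}\Bigr\}.
\]
By \eqref{eq:avg}, $\Sigma\le Cu_IA^{-1/2}\min\{1,\lambda/(s+1)\}$.

Let $y=\min\{A,v\}\ge\max\{1,cA\}$. Then $g(y)\ge cf_0u_I\sqrt A/(s+A)$. Indeed, if $y\ge8(d+1)$, there are at least $cA$ admissible $a\in[y/2,y-1]$, each with $P(\Pi_y>a)\ge c$ and $w_a\ge cu_I/((s+A)\sqrt A)$. Otherwise $d^2+1\le A\le C(d+1)$, so $d$ and $A$ are bounded and the term $a=d$ suffices. The least $n$ with $y_n\ge y$ is at most $CA/\lambda$. Since $s+A\le C(s+1+\lambda)$, we get $g(y_n)/n\ge cf_0\Sigma$. This proves part (ii).

\paragraph{Step 6: Arbitrary arrival rates.}
Both $\nu/\G$ and $L_{\boldsymbol\lambda}$ lie in $[1/m,1]$, so we may assume $B\ge16$. Define $\delta$, $\bar y$ and $n_1$ as in Step~3. By \eqref{eq:overlap}, \eqref{eq:bridge} and Lemma~\ref{lem:conc}, $Q(\zeta\le\bar y)\le C\delta$, and every $\mathcal E\in\F_{\bar y}$ satisfies
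\[
|P(\mathcal E)-P_r(\mathcal E)|\le\sqrt{\bar y}\;\E H(r_p,r)\le C\delta,
\]
\[
|Q(\mathcal E,\,\zeta>\bar y)-P_{r^*}(\mathcal E)|\le\E_Q\bigl[2\bar y/\zeta+\sqrt{\bar y}\,H(\hat r,r^*)\bigr]\le C\delta.
\]
There is also an event $\mathcal E_0\in\F_{\bar y}$ with $P_r(\mathcal E_0)+P_{r^*}(\mathcal E_0^c)=\Omega_{\bar y}(r,r^*)\le C\delta$.

Given $\tau$, let $\tau'=m$ on $\mathcal E_0\cap\{\tau\ge n_1\}$ and $\tau'=\tau\wedge n_1$ elsewhere. This is a stopping time. Both $\tau'$ and $\tau\wedge n_1$ are $\F_{\bar y}$-measurable, so the bounds above give
\begin{align*}
Q(y_\tau>\zeta)&\le P_{r^*}(\tau'=m)+C\delta,&\E_r\tau'&\le\E\tau+Cm\delta,\\
P_{r^*}(\tau=m)&\le Q(y_{\tau'}>\zeta)+C\delta,&\E\tau'&\le\E_r\tau+Cm\delta.
\end{align*}
By \eqref{eq:rep} and $\tau\ge1$, the first line yields
\[
\nu/\G\le(1+Cm\delta)L_{\boldsymbol\lambda}+C\delta\le(1+2Cm\delta)L_{\boldsymbol\lambda}.
\]
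The second line yields the same inequality with $\nu/\G$ and $L_{\boldsymbol\lambda}$ exchanged. This proves part (iii). \qed

\subsection{Proof of Corollary~\ref{cor:closed}}\label{app:closed}

Constants now depend on $K$ and $\varepsilon$. On $\mathcal S_\varepsilon$ we have $v=\Delta$, and $s$, $v$, $\sigma$ and $N-s-v$ are all of order $N$. In Steps~1 and~2 we take $\sqrt N\ll d\ll N$, so that eventually the state is open and $B=\beta^2\to\infty$.

\paragraph{Step 1: The option value.}
Let $\psi_1$ and $\psi_2$ be the primitives of $\operatorname{artanh}$ and $\operatorname{arsinh}$ that vanish at zero, so that $b(d)/2=s\psi_1(d/s)+v\psi_2(d/v)$. By Lemma~\ref{lem:conc}(c), $\hat r-r^*$ is $O(N^{-1/2})$ in $Q$-probability. Taking the difference and the sum of the coordinates shows that $\zeta/v\to1$ and $a/v\to1$ in probability. Hence, if $\alpha\to0$ slowly enough, all but a fraction $o(1)$ of the mass of $\omega$ has $y\ge(1-\alpha)v$ and $|a-v|\le2\alpha v$. Using $u_j\sim(\pi j)^{-1/2}$,
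\[
\G\sim\frac f{2(s+v)}\sqrt{\frac N{N-s-v}}\int_{(1-\alpha)v}^vP_{r^\circ}(\mathcal E_y)\,dy,
\]
where $r^\circ=(\frac12,\frac12)$ and $\mathcal E_y=\{X_y^--X_y^+=d,\ |X_y^++X_y^--v|\le2\alpha v\}$.

Change the rates to $q^\pm=(\sqrt{y^2+d^2}\mp d)/(2y)$. Since $4q^+q^-=1$, the likelihood ratio is constant on $\mathcal E_y$, and $P_{r^\circ}(\mathcal E_y)=e^{-y\psi_2(d/y)}P_q(\mathcal E_y)$. Under $P_q$ the difference $X_y^--X_y^+$ has mean $d$ and variance $\sqrt{y^2+d^2}\sim v$. The restriction on the sum fails with probability $O(e^{-c\alpha^2N})$. The local central limit theorem thus gives $P_q(\mathcal E_y)\sim(2\pi v)^{-1/2}$, uniformly in $y$.

The derivative of $y\psi_2(d/y)$ in $y$ is $1-\sqrt{1+d^2/y^2}\sim-d^2/(2v^2)$. So the integral is asymptotic to $2v^2d^{-2}(2\pi v)^{-1/2}e^{-v\psi_2(d/v)}$. Stirling's formula gives $f\sim\sqrt{2s/\pi}\,e^{-s\psi_1(d/s)}$. Altogether, for arbitrary arrival rates,
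\begin{equation}\label{eq:Gasym}
\G\sim\frac1{\pi\beta^2}\sqrt{\frac{Nv}{s(N-s-v)}}\;e^{-b(d)/2}.
\end{equation}

\paragraph{Step 2: Lorden's number.}
Both $r$ and $r^*$ tend to $r^\circ$, and their coordinates differ by $\pm(1+o(1))d/(2\sigma)$. Hence $H^2\sim\beta^2/(4\sigma)\to0$. We claim that $L\sim\mathcal L(2H'\sqrt\lambda)$ for any $H'\sim H$, uniformly in $\lambda$.

We must compare $\Omega_y(r,r^*)$ with $2\Phi(-H'\sqrt y)$ at $y=n\lambda$, with weights $1/n$. The second quantity also satisfies \eqref{eq:overlap}, with $H'$ in place of $H$. Fix a small $\alpha>0$. The terms with $yH^2\notin[\alpha,1/\alpha]$ therefore contribute $O(\sqrt\alpha)$ to the difference of the two series.

The other terms have total weight at most $1+2\log(1/\alpha)$. For them, the log-likelihood ratio $Z_y$ of $P_{r^*}$ to $P_r$ has independent increments and jumps of size $O(H)$. Its variance is $(4+o(1))yH^2$, and its mean is $-(2+o(1))yH^2$ under $P_r$ and $(2+o(1))yH^2$ under $P_{r^*}$. By the central limit theorem, uniformly over these terms,
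\[
\Omega_y=P_r(Z_y>0)+P_{r^*}(Z_y\le0)=2\Phi(-H'\sqrt y)+o(1).
\]
Letting $\alpha\to0$ proves the claim.

\paragraph{Step 3: The boundary.}
The proof of Lemma~\ref{lem:L}(a) gives $\mathcal L(x)\asymp\min\{1,x^2\}$, and regularity gives $\lambda/\sigma\asymp1/m$. This proves \eqref{eq:order}, and in particular $b^*\sim2\ell$.

Consider leads with $|b(d)-b^*|\le1$. Since $b(d)\ge d^2/s$, they satisfy $d=o(N)$, and then $\beta^2\sim b(d)\sim2\ell$. Steps~1 and~2 apply, with $H'=\sqrt{\ell/(2\sigma)}$. Theorem~\ref{thm:main}(i) gives
\[
2\log(\rho\nu)=b^*-b(d)+o(1)
\]
uniformly over these leads. The function $b$ is increasing, and $b(d+2)-b(d)=o(1)$ for $d=o(N)$. So this range contains feasible leads on both sides of the boundary. By \eqref{eq:index} and Theorem~\ref{thm:monotone}, the conclusion extends to all leads. If $\ell=o(\sqrt N)$, then $b(d)=\beta^2+o(1)$ near the boundary by \eqref{eq:b}. \qed

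\subsection{Proof of Corollary~\ref{cor:range}}\label{app:range}

In terms of $\beta^2$, the excluded band has center $\hat b$ and half-width $2\log\log\rho-o(1)$. Let $\beta_*^2$ be the value of $\beta^2$ at the first lead where $\phi^*$ stops. In all the cases considered, at that lead $d^2\asymp N\ell$ and
\begin{equation}\label{eq:gap}
\hat b-\beta_*^2=2\log\frac{\max\{m,\ell\}}{\log\rho}+\frac{d^4}{6s^3}-\frac{d^4}{12v^3}+O\Bigl(1+\frac{\ell^3}{N^2}\Bigr).
\end{equation}
For regular arrivals this follows from Corollary~\ref{cor:closed} and \eqref{eq:b}. For fixed $T$ and arbitrary arrivals, \eqref{eq:bracket} and \eqref{eq:Gasym} give $2\log(\rho\nu)=\hat b-b(d)+O(1)$ whenever $b(d)\sim\hat b$. So the boundary has $b(d)=\hat b+O(1)$, and \eqref{eq:gap} follows again.

(i) For fixed $T$, the first term of \eqref{eq:gap} is $o(1)$ and the rest is $O(1+\log^2\rho/N)$. If $\log\rho\ll\sqrt{N\log N}$, this is $o(\log\log\rho)$: it is bounded when $\log\rho\le\sqrt N$, and otherwise $\log N\le2\log\log\rho$. So the boundary lies inside the band.

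(ii) If $\log\rho=O(\sqrt N)$, all terms of \eqref{eq:gap} but the first are bounded. If $T\ll\log^2\rho$, the first term is at least $-o(1)$ and falls short of $2\log\log\rho$ by an amount tending to infinity. So the boundary again lies inside the band.

For the failures, take the constant rate $N/(4(T-1))$, the date $t=1$ and the turnout $s=\lfloor N/4\rfloor$, so that $v=N/4$. In (i), the quartic terms of \eqref{eq:gap} total at least $c\log^2\rho/N\gg\log N\ge\log\log\rho$, and they dominate the error. In (ii), the first term exceeds $2\log\log\rho$ by an amount tending to infinity. In both cases $\beta_*^2$ eventually lies below the band, so at that lead $\phi^*$ stops while $\hat\phi$ continues. \qed

\end{document}
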